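\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bn}{{\bf n}}
\newcommand{\bh}{{\bf h}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}

\begin{document}
\title{Discrete Fourier restriction from a single prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the level set estimate of Bourgain and of Hu and Li
for Schr\"odinger waves on the torus. It uses one prime, one Gauss sum and one
application of the Cauchy--Schwarz inequality, and it loses no factor $N^\e$.
Sharp Strichartz and weighted restriction estimates for $p\geq 2(d+4)/d$
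follow. We also bound the critical norm of Weyl sums over boxes.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the restriction of Fourier coefficients to the integer
paraboloid. For $d,N\in\mathbb N$ put $S_{d,N}=\Z^d\cap[-N,N]^d$. Given $p>1$,
the problem is to find the size of the least constant $A_{p,d,N}$ such that
\[
\sum_{\bn\in S_{d,N}}\bigl|\wh f(\bn,|\bn|^2)\bigr|^2\leq A_{p,d,N}\|f\|_{p'}^2
\qquad\text{for all } f\in L^{p'}(\T^{d+1}).
\]
Here $\T=\mathbb R/\Z$ has measure one and $p'=p/(p-1)$. We write
$e(\theta)=e^{2\pi i\theta}$ and $p_d=2(d+2)/d$. Constants $C$ may depend on
$d$ and on fixed parameters such as $p$, $\sigma$ and $\e$, but not on $N$, $Q$,
$\lambda$ or the functions involved.

The dual problem is about the periodic Schr\"odinger equation
$2\pi i\,\partial_tF=\Delta F$ and its solutions
\begin{equation}\label{F}
F(\bx,t)=\sum_{\bn\in S_{d,N}}a_\bn\, e(\bn\cdot\bx+|\bn|^2t),
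\qquad \sum_\bn|a_\bn|^2=1 .
\end{equation}
For $p>0$ let the Strichartz constant $K_{p,d,N}$ be the supremum of $\|F\|_p$
over all such $F$. Then $A_{p,d,N}=K_{p,d,N}^2$ for $p>1$.

Bourgain \cite{B} determined the order of $K_{p,d,N}$ for large $p$. His main
step is a bound for the measure of
\[
E_\lambda=\{(\bx,t)\in\T^{d+1}:|F(\bx,t)|>\lambda\},
\]
proved by the circle method. Hu and Li \cite{HL} found a second proof. Their
main result is the level set inequality
\begin{equation}\label{HL}
\lambda^2|E_\lambda|^2\leq C_1Q^{d/2}|E_\lambda|^2+\frac{C_2N^\e}{Q}|E_\lambda|
\qquad(Q\geq N,\ \lambda>0).
\end{equation}
They split a kernel by means of cutoffs placed at Farey fractions. One piece is
estimated by Poisson summation and Gauss sums, the other by Ramanujan sums and
the divisor bound.

Much more is now known, by deeper methods. The decoupling theorem of Bourgain
and Demeter \cite{BD} gives $K_{p_d,d,N}\leq CN^\e$, which implies \eqref{HL}.
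The loss of $N^\e$ is absent for $p>p_d$; see Killip and Vi\c san \cite{KV}.
The sharp logarithmic bound at $p_d$ is due to Herr and Kwak \cite{HK} for
$d=2$, to Deng, Fan, Guo, Guo and Luo \cite{DFGGL} for $d=1$, and to Wei
\cite{W} in general. Using subcritical estimates from \cite{DFGGL} and from
Yang \cite{Y}, Wei also proves $|E_\lambda|\leq C\lambda^{-p_d}$ for
$\lambda\geq C(\log(2+N))^{d/2}$.

Our aim is a simple proof rather than a new range of estimates. The theorems
and corollaries below are numbered as in the arXiv version of \cite{HL}, and
each implies its counterpart there. The first is a weighted restriction
estimate, obtained in \cite{HL} for $p>4(d+2)/d$.

\begin{theorem}\label{thm1}
Let $\sigma>0$ and $p\geq 2(d+4)/d$. Every $f\in L^{p'}(\T^{d+1})$ satisfies
\[
\sum_{\bn\in\Z^d}e^{-\sigma|\bn|^2/N^2}\bigl|\wh f(\bn,|\bn|^2)\bigr|^2
\leq CN^{d-\frac{2(d+2)}{p}}\|f\|_{p'}^2 .
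\]
\end{theorem}

It will be deduced from the main theorem, which is \eqref{HL} with explicit
constants and without $N^\e$.

\begin{theorem}\label{thm2}
Let $F$ be as in \eqref{F}. For all real $Q\geq N$ and $\lambda>0$,
\begin{equation}\label{main}
\lambda^2|E_\lambda|^2\leq(4Q)^{d/2}|E_\lambda|^2+\frac1{2Q}|E_\lambda| .
\end{equation}
\end{theorem}

We do not decompose the kernel. We fix a prime $q$ comparable to $Q$ and look
at the kernel only on the grid of points with denominator $q$, where it is a
complete Gauss sum. Hence each translate of the grid contains few points of
$E_\lambda$, and averaging over translates gives \eqref{main}. The only result
quoted in the proof is Bertrand's postulate.

\begin{corollary}\label{cor1}
If $\lambda\geq\sqrt2\,(4N)^{d/4}$, then $|E_\lambda|\leq16\,\lambda^{-p_d}$.
\end{corollary}

\begin{corollary}\label{cor2}
If $p\geq2(d+4)/d$, then $K_{p,d,N}\leq CN^{\frac d2-\frac{d+2}p}$.
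\end{corollary}

\begin{corollary}\label{cor3}
If $p>2$, then
$K_{p,d,N}^p\leq CN^dK_{p-2,d,N}^{p-2}+CN^{\frac{dp}2-d-2}$.
\end{corollary}

\begin{remark}
The ingredients are known. The count on a grid is the Hal\'asz--Montgomery
argument \cite[Chapter 1]{M}. For a prime grid it is the finite field
Tomas--Stein argument of Mockenhaupt and Tao \cite[Section 6]{MT}.

The closest earlier work is that of Wei
\cite[Lemmas 2.1, 2.2 and Proposition 3.4]{W}, who already combines Gauss sums
on prime grids with an average over translates. He applies this to projections
of an auxiliary bounded function, which is built from a subcritical Strichartz
estimate by the Hahn--Banach theorem. He then controls the projection errors by
summing over many primes. The point of this note is that, for \eqref{HL}, the
grid step is the entire proof if it is applied to $F$ itself with one prime
$q>2N$. The auxiliary function, the subcritical estimate, the errors and the
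sums over primes all disappear. The proof of Wei's Proposition 3.4 could be
specialized in the same way; we do not know of a place where this has been
observed.
\end{remark}

For completeness we also treat the remaining theorem in the introduction of
\cite{HL}. Its proof is by classical Weyl differencing and is independent of
the rest of the note.

\begin{theorem}\label{thm3}
Let $N_1,\dots,N_d\in\mathbb N$, $N=\max_jN_j$, and
\[
G(\bx,t)=\sum_{|n_1|\leq N_1}\cdots\sum_{|n_d|\leq N_d}e(\bn\cdot\bx+|\bn|^2t).
\]
Then $\|G\|_{p_d}\leq C(N_1\cdots N_d)^{1/2}(\log3N)^{\frac d{d+2}}$.
\end{theorem}

Since $N_1\cdots N_d\leq N^d$, this contains the bound
$C(N_1\cdots N_d)^{\frac d{2(d+2)}}N^{\frac d{d+2}+\e}$ of \cite{HL}.

\section{Level Set Estimates}\label{level}

For a finite set $\Sigma\subset\Z^{d+1}$ define the kernel
$K_\Sigma(z)=\sum_{\xi\in\Sigma}e(\xi\cdot z)$ on $\T^{d+1}$. We begin with the
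usual computation of a Gauss sum.

\begin{lemma}\label{gauss}
Let $q=2M+1$ be prime, and put
\[
\Sigma=\{(\bn,|\bn|^2):\bn\in S_{d,M}\},\qquad \Gamma=(q^{-1}\Z/\Z)^{d+1}.
\]
Then $|K_\Sigma(u)|\leq q^{d/2}$ for every nonzero $u\in\Gamma$.
\end{lemma}

\begin{proof}
Write $u=(\by,s)/q$. The set $S_{d,M}$ is a complete system of residues modulo
$q$, so all sums below may be taken over $(\Z/q\Z)^d$. If $q\mid s$, then
$\by\not\equiv0\pmod q$ and $K_\Sigma(u)=0$. Otherwise
\[
|K_\Sigma(u)|^2=\sum_\bh e\Bigl(\frac{\bh\cdot\by+s|\bh|^2}q\Bigr)
\sum_\bn e\Bigl(\frac{2s\,\bh\cdot\bn}q\Bigr)=q^d,
\]
because $2s$ is invertible modulo $q$, so that the inner sum vanishes unless
$\bh\equiv0$.
\end{proof}

The next proposition takes the place of the kernel decomposition in \cite{HL}.

\begin{proposition}\label{prop}
Let $\Sigma\subset\Z^{d+1}$ be finite and let $\Gamma$ be a finite subgroup of
$\T^{d+1}$. Suppose that $D\geq0$ and that $|K_\Sigma(u)|\leq D$ for all nonzero
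$u\in\Gamma$. If $F(z)=\sum_{\xi\in\Sigma}a_\xi e(\xi\cdot z)$ with
$\sum|a_\xi|^2=1$, then for every $\lambda>0$ the set
$E_\lambda=\{|F|>\lambda\}$ satisfies
\[
(\lambda^2-D)\,|E_\lambda|\leq\frac{\#\Sigma}{\#\Gamma}.
\]
\end{proposition}

\begin{proof}
Fix $z\in\T^{d+1}$ and let $z_1,\dots,z_R$ be the points of $E_\lambda$ in the
coset $z+\Gamma$. Choose $c_j$ of modulus one with $c_jF(z_j)=|F(z_j)|$. Then
\[
\lambda R\leq\sum_jc_jF(z_j)=\sum_{\xi\in\Sigma}a_\xi\sum_jc_je(\xi\cdot z_j).
\]
By the Cauchy--Schwarz inequality,
\[
\lambda^2R^2\leq\sum_{\xi\in\Sigma}\Bigl|\sum_jc_je(\xi\cdot z_j)\Bigr|^2
=\sum_{j,k}c_j\overline{c_k}\,K_\Sigma(z_j-z_k)\leq R\,\#\Sigma+R^2D .
\]
Thus $(\lambda^2-D)R\leq\#\Sigma$, which is also true when $R=0$. Now integrate
in $z$. The integral of $R=\sum_{u\in\Gamma}{\bf 1}_{E_\lambda}(z+u)$ is
$\#\Gamma\cdot|E_\lambda|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
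Bertrand's postulate \cite[Theorem 418]{HW} says that for each integer $m\geq1$
there is a prime in $(m,2m]$. Taking $m=\lfloor2Q\rfloor$, we get a prime $q$
with $2Q<q\leq4Q$. As $q>2N$, we have $q=2M+1$ with $M\geq N$. So the
frequencies of $F$ lie in the set $\Sigma$ of Lemma \ref{gauss}. There
$\#\Sigma=q^d$ and $\#\Gamma=q^{d+1}$, and Proposition \ref{prop} gives
$(\lambda^2-q^{d/2})|E_\lambda|\leq1/q$. Therefore
\begin{equation}\label{lin}
\lambda^2|E_\lambda|\leq(4Q)^{d/2}|E_\lambda|+\frac1{2Q}.
\end{equation}
Multiplying by $|E_\lambda|$ gives \eqref{main}.
\end{proof}

The main proof is complete, and we turn to the corollaries. Note that
$\|F\|_2=1$ and $\|F\|_\infty\leq(2N+1)^{d/2}\leq(3N)^{d/2}$.

\begin{proof}[Proof of Corollary \ref{cor1}]
Define $Q$ by $(4Q)^{d/2}=\lambda^2/2$. The hypothesis says that $Q\geq N$. By
\eqref{lin},
$|E_\lambda|\leq Q^{-1}\lambda^{-2}=4\cdot2^{2/d}\lambda^{-p_d}
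\leq16\lambda^{-p_d}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Put $\Lambda=\sqrt2\,(4N)^{d/4}$. We use Chebyshev's bound
$|E_\lambda|\leq\lambda^{-2}$ below $\Lambda$ and Corollary \ref{cor1} above it.
Since $p>p_d$,
\[
\|F\|_p^p\leq p\int_0^\Lambda\lambda^{p-3}\,d\lambda
+16p\int_0^{(3N)^{d/2}}\lambda^{p-p_d-1}\,d\lambda
\leq CN^{\frac{d(p-2)}4}+CN^{\frac{dp}2-d-2}.
\]
The first exponent is at most the second exactly when $p\geq2(d+4)/d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor3}]
Take $Q=N^2$ in \eqref{lin}, multiply by $p\lambda^{p-3}$, and integrate over
$0<\lambda<(3N)^{d/2}$. The result is
\[
\|F\|_p^p\leq\frac p{p-2}\Bigl((2N)^d\|F\|_{p-2}^{p-2}
+\frac{(3N)^{d(p-2)/2}}{2N^2}\Bigr).\qedhere
\]
\end{proof}

The two remarks below show that the same proof applies to other phases.

\begin{remark}
Replace $|\bn|^2$ by $\bn\cdot B\bn$, where $B$ is a nonsingular symmetric
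integer matrix of any signature; such surfaces are studied in \cite{HH}. The
inner sum in Lemma \ref{gauss} becomes $\sum_\bn e(2s\,B\bh\cdot\bn/q)$, so the
lemma remains true when $q\nmid\det B$. Choosing $q$ in
$(2|\det B|Q,\,4|\det B|Q]$, we obtain Theorem \ref{thm2} and its corollaries
with constants depending on $B$.

In this generality the order $N^{d/4}$ of the threshold in Corollary \ref{cor1}
cannot be lowered. For the form $n_1^2-n_2^2$, the function
$N^{-1/2}\sum_{m=1}^Ne(m(x_1+x_2))$ has modulus at least $N^{1/2}/2$ on a set of
measure at least $1/(3N)$, while $\lambda^{-4}$ is of order $N^{-2}$ at that
height.
\end{remark}

\begin{remark}
One motivation in \cite{HL} was to have a method that adapts to the curves
$(n,n^k)$ with $k\geq3$. Let $\Sigma=\{(n,n^k):|n|\leq N\}$ and $Q\geq N^{k-1}$.
Pick a prime $q\in(Q,2Q]$ and let
$\Gamma=\bigl((2N+1)^{-1}\Z/\Z\bigr)\times\bigl(q^{-1}\Z/\Z\bigr)$. At nonzero
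points of $\Gamma$ with $t=0$ the kernel vanishes. At points with $t=s/q$ and
$q\nmid s$, Weyl's inequality \cite[Lemma 2.4]{V} bounds it by
$CN^{1+\e}(q^{-1}+N^{-1}+qN^{-k})^{2^{1-k}}$. For $F$ with frequencies in
$\Sigma$ and $\|F\|_2=1$, Proposition \ref{prop} therefore gives
\[
\lambda^2|E_\lambda|\leq CN^{1+\e}(QN^{-k})^{2^{1-k}}|E_\lambda|+\frac1Q .
\]
For $k=3$, compare \cite{HL2}.
\end{remark}

\section{Large $p$ Cases}

We now deduce Theorem \ref{thm1}. Each $\bn\in\Z^d$ belongs to $S_{d,jN}$ for a
least integer $j\geq1$, and then $|\bn|\geq(j-1)N$. Consequently
\[
\sum_{\bn\in\Z^d}e^{-\sigma|\bn|^2/N^2}\bigl|\wh f(\bn,|\bn|^2)\bigr|^2
\leq\sum_{j\geq1}e^{-\sigma(j-1)^2}A_{p,d,jN}\,\|f\|_{p'}^2 .
\]
By Corollary \ref{cor2},
$A_{p,d,jN}=K_{p,d,jN}^2\leq C(jN)^{d-\frac{2(d+2)}p}$. The series in $j$
converges, and the theorem follows.\qed

\section{Proof of Theorem \ref{thm3}}

The function $G$ is a product of one-dimensional sums, so we first estimate
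\[
W_N(t)=\sup_{x\in\T}\Bigl|\sum_{|n|\leq N}e(nx+n^2t)\Bigr| .
\]

\begin{lemma}\label{weyl}
For every $N\in\mathbb N$ we have $\int_\T W_N(t)^4\,dt\leq CN^2(\log3N)^2$.
\end{lemma}

\begin{proof}
Put $H=2N+1$, $L=\log H$ and $g(\theta)=\min(H,\|\theta\|^{-1})$, where
$\|\theta\|$ is the distance from $\theta$ to $\Z$. Squaring the sum and summing
the resulting geometric series, we find
\begin{equation}\label{diff}
W_N(t)^2\leq H+2\sum_{h=1}^Hg(2ht).
\end{equation}
The function $g$ has integral at most $CL$ and total variation at most $2H$.
Hence $|\wh g(k)|\leq C\min(L,H/|k|)$, and for each integer $b\geq1$,
\[
\sum_{k\neq0}|\wh g(kb)|^2
\leq C\int_0^\infty\min\Bigl(L,\frac H{bv}\Bigr)^2dv\leq\frac{CLH}b .
\]
Given $1\leq h,h'\leq H$, write $h=mb$ and $h'=mb'$ with $b,b'$ coprime. The
Parseval identity and the Cauchy--Schwarz inequality give
\[
\int_\T g(2ht)g(2h't)\,dt=\sum_{k\in\Z}\wh g(kb')\,\wh g(-kb)
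\leq CL^2+\frac{CLH}{\sqrt{bb'}} .
\]
The sum of $(bb')^{-1/2}$ over all pairs $h,h'$ is at most
\[
\sum_{m\leq H}\Bigl(\sum_{b\leq H/m}b^{-1/2}\Bigr)^2
\leq\sum_{m\leq H}\frac{4H}m\leq CLH .
\]
So the square of the right side of \eqref{diff} has integral at most $CL^2H^2$.
\end{proof}

To finish the proof of Theorem \ref{thm3}, recall that $p_d=2+4/d$. For each
$t$ we have $\int_{\T^d}|G|^2d\bx=\prod_j(2N_j+1)$ and
$|G(\bx,t)|\leq\prod_jW_{N_j}(t)$. H\"older's inequality in $t$ and Lemma
\ref{weyl} now give
\[
\|G\|_{p_d}^{p_d}\leq\prod_{j=1}^d(2N_j+1)\Bigl(\int_\T W_{N_j}^4\,dt\Bigr)^{1/d}
\leq C(N_1\cdots N_d)^{1+\frac2d}(\log3N)^2 .
\]
Taking the $p_d$-th root proves the theorem.\qed

\end{document}
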